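\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{{\sf H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Snc}{\mathbb{S}^{n.c.}}
\newcommand{\Pnc}{\mathbb{P}^{n.c.}}

\begin{document}

\title[A short proof of the noncommutative Tsen theorem]{A short proof of the noncommutative Tsen theorem in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 14A22; Secondary 16S38, 16G70}

\begin{abstract}
Nyman proved that the homogeneous noncommutative curves of genus zero over a field are exactly the noncommutative $\mathbb{P}^{1}$-bundles generated by bimodules of dimension $(2,2)$ or $(1,4)$. We give a short proof which treats both types at once. It needs neither the dimensions of the components of the noncommutative symmetric algebra nor the left exactness of its Euler sequences. These facts, which are the hardest step of the earlier proofs, become corollaries.
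\end{abstract}

\maketitle

\section{Introduction}
We fix a field $k$ and write $D$ for the $k$-dual. Categories and functors are $k$-linear, bimodules are $k$-central, and division algebras are finite dimensional over $k$. Following Kussin \cite{kussin}, we call a small connected abelian category $\HH$ a {\it noncommutative curve of genus zero} when
\begin{itemize}
\item its objects are noetherian, and not all of them have finite length,
\item its $\Hom$ and $\Ext$ spaces have finite dimension,
\item it has an autoequivalence $\tau$ with $\Ext^{1}(X,Y) \cong D\Hom(Y,\tau X)$ naturally in $X$ and $Y$ (Serre duality), and
\item it contains a tilting object, that is, an object $T$ with $\Ext^{1}(T,T)=0$ such that $\Hom(T,X)=0=\Ext^{1}(T,X)$ only for $X=0$.
\end{itemize}
The curve is {\it homogeneous} if every simple object has a nonsplit self-extension. We write $\tilde{\HH}$ for the locally noetherian Grothendieck category whose noetherian objects form $\HH$.

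An object with no simple subobject is a {\it bundle}. It is a {\it line bundle} if it has rank one, that is, if it becomes simple modulo the objects of finite length. On a homogeneous curve, a line bundle $\LL$ has an irreducible morphism to an indecomposable bundle $\overline{\LL}$, which is unique up to isomorphism. The $\End(\overline{\LL})$-$\End(\LL)$-bimodule $M=\Hom(\LL,\overline{\LL})$ is the {\it underlying bimodule} of the curve \cite[1.1.2]{kussin}.

Van den Bergh's construction \cite{vandenbergh} goes from bimodules to categories. It attaches to a bimodule $N$ a $\mathbb{Z}$-algebra $\Snc(N)$ and a noncommutative $\mathbb{P}^{1}$-bundle $\Pnc(N)={\sf Proj}\,\Snc(N)$, both recalled in Section \ref{section.ncsym}. We give a new proof of the following theorem of Nyman, in which $\equiv$ denotes equivalence of categories.

\begin{theorem} \label{thm.main}
Every homogeneous noncommutative curve of genus zero $\HH$, with underlying bimodule $M$, satisfies
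$$
\tilde{\HH} \equiv \Pnc(M).
$$
Conversely, let $K$ and $L$ be division algebras and let $N$ be a $K$-$L$-bimodule of left-right dimension $(2,2)$ or $(1,4)$. Then $\Pnc(N) \equiv \tilde{\HH}$ for a homogeneous noncommutative curve of genus zero $\HH$ with underlying bimodule $N$.
\end{theorem}

For bimodules over fields this is the main theorem of \cite{tsen}. The version for division algebras is \cite[Theorem 3.1]{witt}.

As in \cite{tsen}, we arrange the indecomposable bundles in a sequence $(\E_{i})$ and compare $S=\Snc(M)$ with the $\mathbb{Z}$-algebra $A$ given by $A_{ij}=\Hom(\E_{j},\E_{i})$. The idea of the proof is that {\it the two algebras are built by the same recursion}:
$$
S_{i,j+2}=\operatorname{coker}(S_{ij} \rightarrow S_{i,j+1}^{\,n_{j}}), \qquad
A_{i,j+2}=\operatorname{coker}(A_{ij} \rightarrow A_{i,j+1}^{\,n_{j}}).
$$
The first formula restates the definition of $S$, and the second restates the definition of an almost split sequence. Hence $S \cong A$ by induction. We never need to know whether $S_{ij} \rightarrow S_{i,j+1}^{\,n_{j}}$ is injective.

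\subsection{Earlier proofs}
In \cite{tsen}, a surjection $S \rightarrow A$ is shown to be bijective by computing the dimensions of both sides. For $S$ this requires the injectivity just mentioned, which is the left exactness of the Euler sequences. In type $(2,2)$ the computation is taken from \cite{vandenbergh}, and in type $(1,4)$ it is a case analysis of tensors \cite[Lemma 3.7 and Proposition 3.8]{tsen}. The same proof is used in \cite{witt}, with type $(2,2)$ supplied by \cite{species}.

Later papers treat more general bimodules. In \cite{abstract} the argument is refined, and the Euler sequences are again obtained by computing with tensors. The representation theoretic treatment of Chan and Nyman \cite{rep} takes these sequences, and a Gorenstein property of $S$, from \cite{abstract}. For any helix, \cite{morphisms} constructs a homomorphism like $S \rightarrow A$ which is bijective in degrees zero and one. We use no result from any of these papers, and no property of $S$ beyond its definition.

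\subsection{Sources of the argument}
For the first half of Theorem \ref{thm.main} we quote two things. One is the shape of the Auslander-Reiten quiver of bundles, on which the definition of $M$ rests and from which \cite{tsen} also starts. The other is the Gabriel-Popescu theorem. The techniques are classical. The duality in Lemma \ref{lemma.pairing} goes back to Dlab and Ringel \cite{dlab} and is also used in \cite{tsen}. Induction along almost split sequences is the usual way to present a preprojective component by mesh relations (see \cite{dlab} and \cite[Section 2.3]{ringel}). Our point is that it makes the dimension count unnecessary. The passage to ${\sf Proj}\,A$ is a case of the Artin-Zhang theorem \cite{az} for $\mathbb{Z}$-algebras, which we derive from the Gabriel-Popescu theorem, as do De Deken and Lowen \cite{dedeken}.

The second half follows from the first once there is a curve with underlying bimodule $N$. In \cite{tsen} this is quoted from \cite[0.5.2]{kussin}, and a reader content with that may skip Section \ref{section.exist}. We prove it there from general facts about hereditary algebras, so that no difficulty is left in the representation theory of tame bimodules. The category we use is the known one, described as in \cite{minamoto} and \cite{rep}.

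\section{Noncommutative symmetric algebras} \label{section.ncsym}
A {\it $\mathbb{Z}$-algebra} $A=\bigoplus_{i,j}A_{ij}$ is a category with object set $\mathbb{Z}$, in which $A_{ij}$ is the space of morphisms from $j$ to $i$. The identity of $i$ is written $e_{i}$. We let ${\sf Gr}\,A$ be the category of graded right modules $V=\bigoplus_{j}V_{j}$, and call $V$ {\it right bounded} if $V_{j}=0$ for $j \gg 0$. Direct limits of right bounded modules form the subcategory ${\sf Tors}\,A$. Thus $V$ lies in ${\sf Tors}\,A$ exactly when each of its homogeneous elements generates a right bounded submodule. We put ${\sf Proj}\,A={\sf Gr}\,A/{\sf Tors}\,A$.

Let $K$ and $L$ be division algebras and let $N$ be a finite dimensional $K$-$L$-bimodule. Its {\it left-right dimension} is $(\dim {}_{K}N,\dim N_{L})$. Its duals $N^{*}=\Hom_{L}(N_{L},L)$ and ${}^{*}N=\Hom_{K}({}_{K}N,K)$ are $L$-$K$-bimodules, with $(b\psi a)(u)=b\psi(au)$ and $(b\phi a)(u)=\phi(ub)a$ respectively. Starting from $N^{0*}=N$, define
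$$
N^{(j+1)*}=(N^{j*})^{*} \quad (j \geq 0), \qquad N^{j*}={}^{*}(N^{(j+1)*}) \quad (j<0).
$$
Put $F_{j}=K$ for even $j$ and $F_{j}=L$ for odd $j$, so that $N^{j*}$ is an $F_{j}$-$F_{j+1}$-bimodule. Tensor products are taken over the relevant $F_{j}$. For every $j$, evaluation is a perfect pairing
$$
\langle -,- \rangle : N^{(j+1)*} \otimes N^{j*} \longrightarrow F_{j+1}.
$$
Choose a right basis $x_{1},\ldots,x_{n_{j}}$ of $N^{j*}$, let $y_{1},\ldots,y_{n_{j}}$ be the dual left basis of $N^{(j+1)*}$, and set
$$
q_{j}=\sum_{s}x_{s} \otimes y_{s}.
$$
The isomorphism $u \otimes v \mapsto u\langle v,- \rangle$ from $N^{j*} \otimes N^{(j+1)*}$ to $\End_{F_{j+1}}(N^{j*})$ takes $q_{j}$ to the identity. So $q_{j}$ does not depend on the basis, and it commutes with $F_{j}$.

Let $T$ be the tensor $\mathbb{Z}$-algebra, with $T_{ij}=0$ for $i>j$, $T_{ii}=F_{i}$, and $T_{ij}=N^{i*} \otimes \cdots \otimes N^{(j-1)*}$ for $i<j$. Let $R$ be the ideal generated by all the $q_{j}$. The {\it noncommutative symmetric algebra} of $N$ is $\Snc(N)=T/R$, and $\Pnc(N)={\sf Proj}\,\Snc(N)$.

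\begin{lemma} \label{lemma.coker}
Let $S=\Snc(N)$, and write the dual bases above as a row $x$ and a column $y$. For $i \leq j$, the sequence
$$
S_{ij} \xrightarrow{\ \cdot x\ } S_{i,j+1}^{\,n_{j}} \xrightarrow{\ \cdot y\ } S_{i,j+2} \longrightarrow 0
$$
is exact.
\end{lemma}

\begin{proof}
We have $R_{i,j+2}=R_{i,j+1} \otimes N^{(j+1)*}+T_{ij} \otimes q_{j}$. Hence $S_{i,j+2}$ is the quotient of $S_{i,j+1} \otimes N^{(j+1)*}=\bigoplus_{s}S_{i,j+1} \otimes y_{s}$ by the elements $\sum_{s}ux_{s} \otimes y_{s}$ with $u \in S_{ij}$.
\end{proof}

\section{Proof of the Main Theorem}
In Sections \ref{section.ring} and \ref{section.equiv}, $\HH$ is a homogeneous noncommutative curve of genus zero with underlying bimodule $M=\Hom(\LL,\overline{\LL})$. We put
$$
\E_{2j}=\tau^{j}\overline{\LL}, \qquad \E_{2j+1}=\tau^{j}\LL, \qquad A_{ij}=\Hom(\E_{j},\E_{i}),
$$
so that $A$ is a $\mathbb{Z}$-algebra under composition and $A_{01}=M$. The standard description of the bundles of $\HH$ (\cite[1.1.2]{kussin}, see also \cite[Section 1]{lenzingreiten}) reads as follows.
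\begin{itemize}
\item[(B1)] Up to isomorphism, the indecomposable bundles are the $\E_{i}$.
\item[(B2)] Each $A_{ii}$ is a division algebra, and $A_{ij}=0$ for $i>j$.
\item[(B3)] For each $j$ there is an almost split sequence
\begin{equation} \label{eqn.ar}
0 \longrightarrow \E_{j+2} \overset{y}{\longrightarrow} \E_{j+1}^{\,n_{j}} \overset{x}{\longrightarrow} \E_{j} \longrightarrow 0.
\end{equation}
\end{itemize}

\subsection{The coordinate ring} \label{section.ring}
Fix one sequence (\ref{eqn.ar}) for each $j$, and regard $x$ as a row $(x_{s})$ and $y$ as a column $(y_{s})$. As the sequence is almost split, every non-isomorphism $\E_{j+2} \rightarrow \E_{i}$ factors through $y$, and every non-isomorphism $\E_{i} \rightarrow \E_{j}$ factors through $x$. The $\E_{i}$ are pairwise non-isomorphic by (B2), so we have exact sequences
\begin{align}
0 \longrightarrow A_{ij} \xrightarrow{\ \cdot x\ } A_{i,j+1}^{\,n_{j}} \xrightarrow{\ \cdot y\ } A_{i,j+2} \longrightarrow 0 & \qquad (i \neq j+2), \label{eqn.right} \\
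0 \longrightarrow A_{j+2,i} \xrightarrow{\ y \cdot\ } A_{j+1,i}^{\,n_{j}} \xrightarrow{\ x \cdot\ } A_{ji} \longrightarrow 0 & \qquad (i \neq j). \label{eqn.left}
\end{align}
For $i=j+1$ the left-hand terms vanish. Thus, over $A_{j+1,j+1}$, the $y_{s}$ are a left basis of $A_{j+1,j+2}$ and the $x_{s}$ are a right basis of $A_{j,j+1}$. Declaring these bases dual defines a perfect pairing
$$
\langle -,- \rangle : A_{j+1,j+2} \times A_{j,j+1} \longrightarrow A_{j+1,j+1}, \qquad
\Big\langle \sum_{s}b_{s}y_{s},\sum_{s}x_{s}b'_{s} \Big\rangle=\sum_{s}b_{s}b'_{s}.
$$

\begin{lemma} \label{lemma.pairing}
There is a $k$-algebra isomorphism $\sigma_{j}:A_{jj} \rightarrow A_{j+2,j+2}$ such that $\langle v\sigma_{j}(a),u \rangle=\langle v,au \rangle$ for all $a$, $u$ and $v$.
\end{lemma}

\begin{proof}
An endomorphism of the sequence (\ref{eqn.ar}) consists of $a \in A_{jj}$, a square matrix $B$ over $A_{j+1,j+1}$, and $c \in A_{j+2,j+2}$, with $ax=xB$ and $By=yc$. Each $a$ occurs in exactly one such triple: it determines $B$ because the $x_{s}$ are a right basis, and then $c$ because $y$ is a kernel of $x$. Dually, each $c$ occurs in exactly one triple. So $\sigma_{j}(a)=c$ defines an algebra isomorphism, and $\langle y_{s}c,x_{t} \rangle=B_{st}=\langle y_{s},ax_{t} \rangle$.
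\end{proof}

\begin{prop} \label{prop.ring}
The $\mathbb{Z}$-algebras $S=\Snc(M)$ and $A$ are isomorphic.
\end{prop}

\begin{proof}
Use the $\sigma_{j}$ to identify each $A_{jj}$ with $A_{00}$ or $A_{11}$. By Lemma \ref{lemma.pairing}, the pairings then give bimodule isomorphisms
$$
A_{j+1,j+2} \cong (A_{j,j+1})^{*} \quad (j \geq 0), \qquad A_{j,j+1} \cong {}^{*}(A_{j+1,j+2}) \quad (j<0).
$$
Starting from $A_{01}=M$, these identify each $A_{j,j+1}$ with $M^{j*}$ and each pairing with evaluation. The components of $x$ and $y$ in (\ref{eqn.ar}) become dual bases, so composition takes $q_{j}$ to $xy=0$. We obtain a homomorphism $\theta:S \rightarrow A$ such that $\theta_{ij}$ is bijective for $j \leq i+1$.

For $j \geq i$, Lemma \ref{lemma.coker} and (\ref{eqn.right}) give a commutative diagram with exact rows
$$
\begin{CD}
S_{ij} @>{\cdot x}>> S_{i,j+1}^{\,n_{j}} @>{\cdot y}>> S_{i,j+2} @>>> 0 \\
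@V{\theta}VV @V{\theta}VV @V{\theta}VV \\
A_{ij} @>{\cdot x}>> A_{i,j+1}^{\,n_{j}} @>{\cdot y}>> A_{i,j+2} @>>> 0.
\end{CD}
$$
If the first two vertical maps are bijective, so is the third. Induction on $j$ completes the proof.
\end{proof}

\subsection{The equivalence} \label{section.equiv}

\begin{lemma} \label{lemma.ample}
Let $X$ be an object of $\HH$. Then
\begin{enumerate}
\item $\Ext^{1}(\E_{i},X)=0$ for $i \gg 0$, and
\item $X$ is a quotient of a finite direct sum of objects $\E_{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_{0}$ be the largest subobject of $X$ of finite length. Then $X/X_{0}$ is a bundle, and hence a finite sum of objects $\E_{j}$ by (B1). Every map $X \rightarrow \E_{i+2}$ kills $X_{0}$, so it is zero for $i \gg 0$ by (B2). Serre duality gives (1).

We claim that a simple object $U$ has $\Hom(\E_{i},U) \neq 0$ for arbitrarily large $i$. Homogeneity and Serre duality give $\tau U \cong U$, so it is enough to find one such $i$. Suppose there is none, and let $Y$ be one of the $\E_{i}$ or a simple object not isomorphic to $U$. Then $\Hom$ vanishes between $U$ and $Y$ in both directions, and by Serre duality so does $\Ext^{1}$. By the first paragraph, every object has a finite filtration whose factors are $U$ or such objects $Y$. So $\HH$ is the product of the extension closure of $U$ and that of the objects $Y$. This contradicts connectedness and proves the claim.

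Now let $X' \subseteq X$ be the sum of the images of all maps $\E_{i} \rightarrow X$. Finitely many of them suffice, as $X$ is noetherian. If $X' \neq X$, choose a maximal proper subobject $X''$ of $X$ containing $X'$. By the claim, and by (1) for $X''$, some nonzero map $\E_{i} \rightarrow X/X''$ lifts to $X$. This contradicts the definition of $X'$ and proves (2).
\end{proof}

We use the Gabriel-Popescu theorem for a family of generators (see \cite{lowen} or \cite[Section 2.1]{dedeken}). It says the following. Suppose objects $\E_{i}$ generate a Grothendieck category ${\sf C}$, and let $A_{ij}=\Hom(\E_{j},\E_{i})$ for all $i$ and $j$. Then $\bigoplus_{i}\Hom(\E_{i},-):{\sf C} \rightarrow {\sf Gr}\,A$ is fully faithful and its left adjoint $G$ is exact. Consequently $G$ induces an equivalence ${\sf Gr}\,A/\ker G \equiv {\sf C}$.

\begin{prop} \label{prop.equiv}
We have $\tilde{\HH} \equiv {\sf Proj}\,A$.
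\end{prop}

\begin{proof}
The $\E_{i}$ generate $\tilde{\HH}$ by Lemma \ref{lemma.ample}(2), so we must show that $\ker G={\sf Tors}\,A$. Both classes are closed under submodules, quotients and direct sums. It is therefore enough to consider a cyclic module $V=e_{i}A/I$. Since $G$ preserves colimits and takes $e_{j}A$ to $\E_{j}$, the object $GV$ is the quotient of $\E_{i}$ by the images of the homogeneous elements of $I$.

If $V$ is right bounded, then $I$ contains $A_{ij}$ for some $j>i$. By (B3), $\E_{i}$ is a quotient of a sum of copies of $\E_{j}$, so $GV=0$.

Conversely, let $GV=0$. As $\E_{i}$ is noetherian, finitely many elements $f_{s} \in I$ define an epimorphism $\bigoplus_{s}\E_{j_{s}} \rightarrow \E_{i}$. Apply Lemma \ref{lemma.ample}(1) to its kernel. For $j \gg 0$, every element of $A_{ij}$ then has the form $\sum_{s}f_{s}g_{s}$, and so lies in $I$. Thus $V$ is right bounded.
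\end{proof}

Propositions \ref{prop.ring} and \ref{prop.equiv} prove the first half of Theorem \ref{thm.main}.

\subsection{The curve of a bimodule} \label{section.exist}
Let $N$ be a $K$-$L$-bimodule of left-right dimension $(m,n)=(2,2)$ or $(1,4)$. We use only that $mn=4$ and that $n$ is even. The algebra
$$
\Lambda=\begin{pmatrix} K & N \\ 0 & L \end{pmatrix}
$$
is hereditary. Its rows $P_{0}$ and $P_{1}$ are the indecomposable projective right modules, and
$$
\End(P_{0})=K, \quad \End(P_{1})=L, \quad \Hom(P_{1},P_{0})=N, \quad \Hom(P_{0},P_{1})=0.
$$
The $k$-duals $I_{0}$ and $I_{1}$ of its columns are the indecomposable injectives, and there are exact sequences
\begin{equation} \label{eqn.modules}
0 \rightarrow P_{1}^{\,n} \rightarrow P_{0} \rightarrow I_{0} \rightarrow 0, \qquad 0 \rightarrow P_{1} \rightarrow I_{1} \rightarrow I_{0}^{\,m} \rightarrow 0.
\end{equation}

Let ${\sf D}$ be the bounded derived category of finite dimensional right $\Lambda$-modules. We call an object of ${\sf D}$ a {\it module} if its cohomology lies in degree zero. The following facts hold for every finite dimensional hereditary algebra (see \cite[Chapter I, Sections 4 and 5]{happel}).
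\begin{itemize}
\item Every object of ${\sf D}$ is a finite direct sum of shifts of indecomposable modules.
\item The functor $\tau=-\otimes^{\mathbf{L}}_{\Lambda}D\Lambda[-1]$ is an autoequivalence of ${\sf D}$, with $\tau P_{i}=I_{i}[-1]$ and natural isomorphisms $\Hom(X,Y[1]) \cong D\Hom(Y,\tau X)$.
\item For an indecomposable module $X$, the object $\tau X$ is a module unless $X$ is projective, and $\tau^{-1}X$ is a module unless $X$ is injective.
\end{itemize}

We now put $\E_{2j}=\tau^{j}P_{0}$ and $\E_{2j+1}=\tau^{j}P_{1}$. In terms of the Euler form $\chi(X,Y)=\sum_{p}(-1)^{p}\dim_{k}\Hom(X,Y[p])$, the Hilbert function of $X \in {\sf D}$ is
$$
h_{X}(i)=\begin{cases} \chi(\E_{i},X) & \mbox{for $i$ even,} \\ \frac{n}{2}\,\chi(\E_{i},X) & \mbox{for $i$ odd.} \end{cases}
$$

\begin{lemma} \label{lemma.hilbert}
There are homomorphisms $r,c:K_{0}({\sf D}) \rightarrow \mathbb{Z}$ with $h_{X}(i)=r(X)i+c(X)$. Moreover, $r(\tau X)=r(X)$ and $r(\E_{0})=\frac{n}{2}\,r(\E_{1})>0$.
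\end{lemma}

\begin{proof}
By (\ref{eqn.modules}), we have $[\E_{0}]+[\E_{2}]=n[\E_{1}]$ and $[\E_{1}]+[\E_{3}]=m[\E_{2}]$ in $K_{0}({\sf D})$. Applying powers of $\tau$ and using $mn=4$, we get $h_{X}(i)+h_{X}(i+2)=2h_{X}(i+1)$ for all $i$. This is the first assertion. Since $h_{\tau X}(i)=h_{X}(i-2)$, the slope $r$ is invariant under $\tau$. Hence $2r(\E_{0})=n\,r(\E_{1})$, while $r(\E_{1})=h_{\E_{1}}(1)-h_{\E_{1}}(0)=\frac{n}{2}\dim_{k}L$.
\end{proof}

Up to a scalar, $r$ is the classical defect. Below, $r$ and $c$ play the usual roles of rank and degree.

\begin{prop} \label{prop.exist}
The full subcategory
$$
\HH=\{X \in {\sf D} \mid \tau^{-j}X \mbox{ is a module for all } j \gg 0\}
$$
is a homogeneous noncommutative curve of genus zero with underlying bimodule $N$.
\end{prop}

\begin{proof}
{\it Step 1: $\HH$ is abelian and has Serre duality and a tilting object.} The injectives $I_{0}=\E_{2}[1]$ and $I_{1}=\E_{3}[1]$ have $r<0$, so no $\E_{i}$ is an injective module. By descending induction, $\E_{i}$ is a module for all $i \leq 1$. Thus $\HH$ contains every $\E_{i}$.

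If an indecomposable module $X$ is not in $\HH$, then some $\tau^{-j}X$ is injective, and $X$ is a shift of some $\E_{i}$. So every object of ${\sf D}$ is a finite sum of shifts of objects of $\HH$. For $X,Y \in \HH$ we have $\Hom(X,Y[p])=0$ unless $p$ is $0$ or $1$, since this holds for modules. Therefore $\HH$ is the heart of a $t$-structure, whose truncations are given by direct summands. By \cite[Section 1.3]{bbd}, $\HH$ is abelian, its short exact sequences are the triangles with terms in $\HH$, and $\Ext^{1}(X,Y)=\Hom(X,Y[1])$. This functor is right exact, so the higher $\Ext$ groups vanish. As $\tau\HH=\HH$, finite dimensionality and Serre duality are inherited from ${\sf D}$, and $\Lambda=\E_{0} \oplus \E_{1}$ is a tilting object.

\medskip
{\it Step 2: $\HH$ is connected and noetherian.} Let $0 \neq X \in \HH$. For $j \gg 0$ the object $\tau^{-j}X$ is a nonzero module, so $h_{X}(2j)$ and $h_{X}(2j+1)$ are nonnegative and not both zero. Hence
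\begin{equation} \label{eqn.positive}
(r(X),c(X))>(0,0) \quad \mbox{in the lexicographic order.}
\end{equation}
In particular, $\Hom(\E_{i},X) \neq 0$ for all $i \gg 0$. Since the $\E_{i}$ are indecomposable, $\HH$ is connected.

To show that $X$ is noetherian, we may apply a power of $\tau$ and assume that $X$ is a module. Then $\Ext^{1}(\E_{0},-)$ vanishes on $X$, and hence on every quotient $Z$ of $X$ in $\HH$. So $c(Z)=\dim_{k}\Hom(\E_{0},Z)$, and $(r(Z),c(Z))$ lies in $\mathbb{N}^{2}$. By (\ref{eqn.positive}), this pair strictly decreases when $Z$ is replaced by a proper quotient. As $\mathbb{N}^{2}$ is lexicographically well ordered, $X$ is noetherian.

\medskip
{\it Step 3: $\E_{1}$ is a line bundle and $\HH$ is homogeneous.} No $\E_{i}$ is simple. Otherwise $\tau^{j}\E_{i}$ would be simple too, and for $j \gg 0$ Step 2 would give an isomorphism $\tau^{j}\E_{i} \rightarrow \E_{i}$. But these objects have different Hilbert functions, since $r(\E_{i})>0$.

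Let $U$ be simple. Then no $\tau^{j}U$ is a projective module, so by induction from $j \ll 0$ every $\tau^{j}U$ is a module. Hence $\Ext^{1}(\E_{i},U)=0$ for all $i$. By Serre duality $\Hom(U,\E_{i})=0$ for all $i$, so the $\E_{i}$ are bundles, and in particular have infinite length. Moreover $h_{U} \geq 0$ on all of $\mathbb{Z}$, so $r(U)=0$.

Thus $r$ vanishes on objects of finite length. Conversely, if $r(X)=0$, then $X$ has length at most $c(X)$ by (\ref{eqn.positive}). Since $\E_{0}$ and $\E_{1}$ generate $K_{0}({\sf D})$, Lemma \ref{lemma.hilbert} shows that $r(\E_{1})$ divides every value of $r$. So for each subobject $Y$ of $\E_{1}$, either $Y$ or $\E_{1}/Y$ has finite length. That is, $\E_{1}$ is a line bundle.

Finally, $r(U)=0$ gives $h_{\tau U}=h_{U}$, so $\chi(-,\tau U)=\chi(-,U)$ on $K_{0}({\sf D})$. By Serre duality, $\chi(U,U)=\chi(U,\tau U)=-\chi(U,U)$. Hence $\dim_{k}\Ext^{1}(U,U)=\dim_{k}\End(U)>0$.

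\medskip
{\it Step 4: the underlying bimodule is $N$.} It suffices to show that a nonzero map $\E_{1} \rightarrow \E_{0}$ is irreducible. Suppose it factors through $Y \in \HH$. Then $Y$ has an indecomposable summand $X$ for which both components $\E_{1} \rightarrow X \rightarrow \E_{0}$ are nonzero. The first forces $X$ to be a module. The second then forces $X$ to be projective, because $\Lambda$ is hereditary. So $X$ is isomorphic to $\E_{1}$ or $\E_{0}$, and one of the two components is invertible. Hence $\E_{1} \rightarrow Y$ is a split monomorphism or $Y \rightarrow \E_{0}$ is a split epimorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Propositions \ref{prop.equiv} and \ref{prop.ring} give $\tilde{\HH} \equiv {\sf Proj}\,A \equiv \Pnc(M)$. For the converse, apply this to the curve of Proposition \ref{prop.exist}.
\end{proof}

\section{Applications}
The facts about $\Snc(N)$ on which the proof in \cite{tsen} depends can now be read off from the curve.

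\begin{cor}
Let $N$ have left-right dimension $(m,n)=(2,2)$ or $(1,4)$, let $S=\Snc(N)$, and let $i \leq j$. Then the Euler sequence
$$
0 \longrightarrow S_{ij} \xrightarrow{\ \cdot x\ } S_{i,j+1}^{\,n_{j}} \xrightarrow{\ \cdot y\ } S_{i,j+2} \longrightarrow 0
$$
is exact, and the right dimension of $S_{ij}$ over $F_{j}$ is
$$
\begin{cases} j-i+1 & \mbox{for $j-i$ even,} \\ \frac{n}{2}(j-i+1) & \mbox{for $i$ even and $j$ odd,} \\ \frac{m}{2}(j-i+1) & \mbox{for $i$ odd and $j$ even.} \end{cases}
$$
\end{cor}

\begin{proof}
By Propositions \ref{prop.exist} and \ref{prop.ring} we may replace $S$ by $A$, and the sequence becomes (\ref{eqn.right}). For $l \geq i-1$ we have $\Ext^{1}(\E_{l},\E_{i}) \cong DA_{l+2,i}=0$, so $\chi(\E_{l},\E_{i})=\dim_{k}A_{il}$. In particular $h_{\E_{i}}(i-1)=0$, and Lemma \ref{lemma.hilbert} gives $h_{\E_{i}}(j)=(j-i+1)h_{\E_{i}}(i)$. The formulas follow, since $A_{ii}=F_{i}$, $m\dim_{k}K=n\dim_{k}L$ and $mn=4$.
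\end{proof}

\begin{thebibliography}{99}

\bibitem{az} M. Artin and J. J. Zhang, {\it Noncommutative projective schemes}, Adv. Math. {\bf 109} (1994), 228--287.

\bibitem{bbd} A. Beilinson, J. Bernstein and P. Deligne, {\it Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem{species} D. Chan and A. Nyman, {\it Species and non-commutative $\mathbb{P}^{1}$'s over non-algebraic bimodules}, arXiv:1510.04626.

\bibitem{rep} D. Chan and A. Nyman, {\it A representation theoretic study of noncommutative symmetric algebras}, arXiv:1710.05868.

\bibitem{morphisms} D. Chan and A. Nyman, {\it Morphisms to noncommutative projective lines}, arXiv:1912.02921.

\bibitem{dedeken} O. De Deken and W. Lowen, {\it Abelian and derived deformations in the presence of $\mathbb{Z}$-generating geometric helices}, arXiv:1001.4265.

\bibitem{dlab} V. Dlab and C. M. Ringel, {\it The preprojective algebra of a modulated graph}, Representation Theory II, Lecture Notes in Math. {\bf 832}, Springer, 1980, 216--231.

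\bibitem{happel} D. Happel, {\it Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. {\bf 119}, Cambridge Univ. Press, 1988.

\bibitem{kussin} D. Kussin, {\it Noncommutative curves of genus zero: related to finite dimensional algebras}, Mem. Amer. Math. Soc. {\bf 201} (2009), no. 942.

\bibitem{lenzingreiten} H. Lenzing and I. Reiten, {\it Hereditary noetherian categories of positive Euler characteristic}, Math. Z. {\bf 254} (2006), 133--171.

\bibitem{lowen} W. Lowen, {\it A generalization of the Gabriel-Popescu theorem}, J. Pure Appl. Algebra {\bf 190} (2004), 197--211.

\bibitem{minamoto} H. Minamoto, {\it Ampleness of two-sided tilting complexes}, Int. Math. Res. Not. (2012), no. 1, 67--101.

\bibitem{tsen} A. Nyman, {\it Noncommutative Tsen's theorem in dimension one}, arXiv:1408.3748.

\bibitem{witt} A. Nyman, {\it Witt's theorem for noncommutative conics}, arXiv:1503.04341.

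\bibitem{abstract} A. Nyman, {\it An abstract characterization of noncommutative projective lines}, arXiv:1704.04544.

\bibitem{ringel} C. M. Ringel, {\it Tame algebras and integral quadratic forms}, Lecture Notes in Math. {\bf 1099}, Springer, 1984.

\bibitem{vandenbergh} M. Van den Bergh, {\it Non-commutative $\mathbb{P}^{1}$-bundles over commutative schemes}, Trans. Amer. Math. Soc. {\bf 364} (2012), 6279--6313.

\end{thebibliography}

\end{document}
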